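\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Lev}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entire curves in Short $\C^n$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 32U05, 32M17, 32H50.}
\keywords{Short $\C^n$, entire curves, Kobayashi pseudometric, non-autonomous basins.}

\begin{abstract}
We first prove that every Short $\C^2$ contains an entire curve. We then construct, for each $n\ge 3$, a Short $\C^n$ which contains none. It is a sublevel set of a plurisubharmonic function that is nonconstant along every holomorphic disc, and it is the basin of attraction of a sequence of automorphisms of $\C^n$. In particular, an increasing union of balls whose Kobayashi pseudometric vanishes identically can be Brody hyperbolic.
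\end{abstract}

\maketitle

\section*{Introduction}

By Brody's theorem \cite{Br78}, a compact complex manifold containing arbitrarily large holomorphic discs contains an {\sl entire curve}, that is, a nonconstant holomorphic image of $\C$. Without compactness this may fail, already for pseudoconvex circular domains in $\C^2$ (see \cite{Az83}). We study whether it remains true for domains which are exhausted by balls and have arbitrarily large discs through every point and in every direction.

We write $\Delta_r:=\{\lambda\in\C:|\lambda|<r\}$ and $\Delta:=\Delta_1$. The Euclidean ball of $\C^n$ with center $z$ and radius $r$ is $B^n_r(z)$, and $\B^n:=B^n_1(0)$. The size of the discs in a domain $\Omega\subset\C^n$ is measured by the Kobayashi pseudometric
$$
k_\Omega(z;v):=\inf\{1/r:\ \exists f:\Delta_r\to\Omega \text{ holomorphic},\ f(0)=z,\ f'(0)=v\}.
$$
We call $\Omega$ an {\sl increasing union of balls} if it is the union of an increasing sequence of domains biholomorphic to $\B^n$. J.~E.~Forn\ae ss and N.~Sibony \cite{FS81} proved that if $n=2$ and $k_\Omega\not\equiv0$, then such a domain is biholomorphic to $\B^2$ or to $\Delta\times\C$. When $k_\Omega\equiv0$ one might expect $\Omega$ to be biholomorphic to $\C^n$, but Forn\ae ss \cite{Fo04} found examples of a different kind.

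\begin{definition}
A domain $\Omega\subset\C^n$, $n\ge2$, is a {\sl Short $\C^n$} if it is an increasing union of balls, $k_\Omega\equiv0$, and $\Omega$ carries a nonconstant plurisubharmonic (psh.) function which is bounded from above.
\end{definition}

By the Liouville Theorem, an entire curve in a Short $\C^n$ has to stay in a level set of this function. In the standard example the level sets do contain such curves.

\begin{example}
Let $H(z,w)=(z^2+\delta w,z)$ with $\delta\neq0$, and let $G^+:=\lim 2^{-j}\log^+\norm{H^j}$ be its Green function. For $c>0$ the domain $\{G^+<c\}$ is a Short $\C^2$ by \cite[Theorem 1.12]{Fo04}. Each level set $\{G^+=c'\}$ with $0<c'<c$ is foliated by copies of $\C$, according to J.~Hubbard and R.~Oberste-Vorth \cite{HO94}.
\end{example}

Here the curves are produced by the dynamics of $H$. Many other Short $\C^n$'s are known (see \cite{BPV17,BT26,FP21}), but there are few results that apply to all of them. One, due to Forn\ae ss and R.~Pal \cite{FP21}, is that they have infinite volume and trivial Bergman space. To our knowledge, it has remained open whether a Short $\C^n$ must contain an entire curve. We show that this is the case exactly when $n=2$.

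\begin{theorem}\label{two-thm}
Every Short $\C^2$ contains an entire curve.
\end{theorem}

No relation between the successive balls is assumed; in particular they need not form Runge pairs. Together with the theorem of Forn\ae ss and Sibony quoted above, Theorem~\ref{two-thm} gives at once a version of Brody's theorem.

\begin{corollary}\label{brody-cor}
Let $\Omega\subset\C^2$ be an increasing union of balls carrying a nonconstant psh. function bounded from above. If $\Omega$ contains no entire curve, then it is biholomorphic to $\B^2$.
\end{corollary}

Most known Short $\C^n$'s are non-autonomous basins, in the following sense.

\begin{definition}
Let $F_1,F_2,\dots$ be holomorphic automorphisms of $\C^n$ such that, for some $b<1$,
\begin{equation}\label{upper-eq}
\norm{F_j(z)}\le b\norm z\qquad\text{for all } z\in\B^n,\ j\ge1.
\end{equation}
The {\sl basin} of $\{F_j\}$ is the set of $z\in\C^n$ such that $F_j\circ\dots\circ F_1(z)\to0$.
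\end{definition}

Every basin is an increasing union of balls with vanishing Kobayashi pseudometric. Problem 27 of the survey \cite{AAF13} asks whether a basin contains complex lines. It is posed there under the additional lower bound $\norm{F_j(z)}\ge a\norm z$ on $\B^n$, with $a>0$ independent of $j$, and under this bound the authors construct an entire curve through every point and in every direction. S.~Bera and K.~Verma \cite{BV24} later proved that the basin is then biholomorphic to $\C^n$, which settled Bedford's conjecture. Recently L.~Boc Thaler \cite{BT26} extended this conclusion, in $\C^2$, to certain sequences with no uniform lower bound. For the Short $\C^2$ of Forn\ae ss, it is observed in \cite{AAF13} that entire curves are missing in many directions. Our second theorem shows that under \eqref{upper-eq} alone they can be missing altogether.

\begin{theorem}\label{main-thm}
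For every $n\ge3$ there is a psh. function $G:\C^n\to[-\infty,+\infty)$ with the following properties.
\begin{enumerate}
\item For every nonconstant holomorphic map $f:\Delta\to\C^n$, the function $G\circ f$ is nonconstant.
\item The set $\Omega_G:=\{G<0\}$ is the basin of a sequence of automorphisms of $\C^n$ satisfying \eqref{upper-eq} with $b=1/2$.
\end{enumerate}
In particular, $\Omega_G$ is a Short $\C^n$ which contains no entire curve.
\end{theorem}

Thus Corollary~\ref{brody-cor} fails in every dimension $n\ge3$. Property (1) excludes more than entire curves.

\begin{corollary}\label{main-cor}
Let $Y$ be a connected complex manifold on which all psh. functions bounded from above are constant, for instance a quasi-projective manifold or a parabolic Riemann surface. Then every holomorphic map from $Y$ to $\Omega_G$ is constant.
\end{corollary}

Theorem~\ref{two-thm} is proved in Section~\ref{two-sect}, by applying Hardy's inequality on the linear slices of the balls. Section~\ref{constr-sect} contains the construction of Wermer type hypersurfaces and of coordinate functions whose fibers contain no disc from a given compact family. These are used in Section~\ref{main-sect} to obtain Theorem~\ref{main-thm} and Corollary~\ref{main-cor}.

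\section{Proof of Theorem~\ref{two-thm}}\label{two-sect}

Let $\Omega=\bigcup_j\Omega_j\subset\C^2_{z,w}$ be a Short $\C^2$, where the $\Omega_j$ increase and are biholomorphic to $\B^2$. Then $\Omega$ is simply connected, and it is pseudoconvex by the Behnke--Stein Theorem. Since $k_\Omega\equiv0$, the Schwarz Lemma shows that bounded holomorphic functions on $\Omega$ are constant. This has two consequences:
\begin{itemize}
\item every pluriharmonic function on $\Omega$ which is bounded from above is constant;
\item if $p\in\Omega$ and $\phi_j:\Omega_j\to\B^2$ are biholomorphisms with $\phi_j(p)=0$, then $\phi_j\to0$ uniformly on compact sets, by the Montel Theorem.
\end{itemize}

For a psh. function $v$ and a continuous vector field $\xi$, the Levi form $\Lev v(\xi):=\sum v_{k\bar l}\,\xi_k\bar\xi_l$ is a positive measure. We put $\sigma_v:=v_{z\bar z}+v_{w\bar w}$. If $\chi$ is a real smooth function with compact support, we set
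$$
\xi_\chi:=(\chi_w,-\chi_z),\qquad E_v(\chi):=\int\Lev v(\xi_\chi).
$$
Up to a constant factor, $E_v(\chi)$ equals $\int d\chi\wedge d^c\chi\wedge dd^cv$, so it is invariant under biholomorphisms.

\begin{lemma}\label{parab-lem}
Let $v\le0$ be a psh. function on $\Omega$, $v\not\equiv-\infty$, and let $K\subset\Omega$ be compact. Then there are functions $\chi\in\mathcal C^\infty_c(\Omega)$, equal to $1$ on $K$, with $E_v(\chi)$ arbitrarily small.
\end{lemma}

\begin{proof}
Choose $p$ with $v(p)>-\infty$ and biholomorphisms $\phi_j:\Omega_j\to\B^2$ with $\phi_j(p)=0$. The function $\tilde v:=v\circ\phi_j^{-1}$ is subharmonic and nonpositive on the unit ball of $\mathbb R^4$. The Riesz representation formula at the origin therefore gives
$$
\int_{\norm\zeta<1/2}\norm\zeta^{-2}\,d\sigma_{\tilde v}(\zeta)\le C|v(p)|,
$$
with an absolute constant $C$. Given $L\ge2$, take a smooth function $\tilde\chi$ with support in $B^2_{1/2}(0)$, equal to $1$ for $\norm\zeta\le e^{-L}$, and such that $|\nabla\tilde\chi(\zeta)|\le2/(L\norm\zeta)$. For $j$ large, $\chi:=\tilde\chi\circ\phi_j$ equals $1$ on $K$, and $E_v(\chi)=E_{\tilde v}(\tilde\chi)\le 4C|v(p)|/L^2$.
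\end{proof}

We now fix $p_0\in\Omega_1$ and biholomorphisms $\phi_j=(x_j,y_j):\Omega_j\to\B^2$ with $\phi_j(p_0)=0$. The index $j$ will often be omitted. Let
$$
J:=x_zy_w-x_wy_z,\qquad X:=x_z\frac{\partial}{\partial w}-x_w\frac{\partial}{\partial z},
$$
so that $Xx=0$ and $Xy=J$. Let $\varrho$ be a continuous psh. exhaustion function of $\Omega$ and put $U_m:=\{\varrho<m\}$. If $j$ is so large that $U_m\Subset\Omega_j$ and if $p\in U_m$, we denote by $r_{j,m}(p)$ the largest $r$ such that the map
$$
f_{j,p}(\lambda):=\phi^{-1}\Big(x(p),\ y(p)+\lambda\,\frac{J(p)}{\norm{X(p)}}\Big)
$$
is defined on $\Delta_r$ and sends $\Delta_r$ into $U_m$. The function $r_{j,m}$ is lower semicontinuous, and $\norm{f_{j,p}'(0)}=1$. Our aim is to find points where $r_{j,m}$ is large. For this we use a result of A.~Ancona \cite{An86}.

\medskip
\noindent{\bf Hardy's inequality.} {\sl If $D\subsetneq\C$ is a simply connected domain, then every real $\psi\in\mathcal C^\infty_c(D)$ satisfies $\int_D\psi^2\,{\rm dist}(\cdot,\partial D)^{-2}\le16\int_D|\nabla\psi|^2$.}
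\medskip

Each slice $\{y:(c,y)\in\phi(U_m)\}$ is a sublevel set of a subharmonic function on a disc. By the maximum principle its components are simply connected. For $c=x(p)$, the distance from $y(p)$ to the boundary of the slice is $r_{j,m}(p)|J(p)|/\norm{X(p)}$. Moreover $\partial/\partial y=X/J$. Applying Hardy's inequality on all the slices and integrating with respect to $c$, we get
\begin{equation}\label{hardy-all}
\int\psi^2\,r_{j,m}^{-2}\,\norm X^2\,dV\le64\int|X\psi|^2\,dV,\qquad\psi\in\mathcal C_c^\infty(U_m),
\end{equation}
where $dV$ is Lebesgue measure. Next, let $dA$ be the area measure of the curve $\{x=0\}$. By the Poincar\'e--Lelong formula, $\sigma_{\log|x|}=\frac\pi2\,dA$ and $\Lev\log|x|\,(\xi_\chi)=\frac\pi2|X\chi|^2\norm X^{-2}dA$. Hence Hardy's inequality on the single slice $c=0$ reads
\begin{equation}\label{hardy-one}
\int\chi^2\,r_{j,m}^{-2}\,d\sigma_{\log|x|}\le64\,E_{\log|x|}(\chi),\qquad\chi\in\mathcal C_c^\infty(U_m).
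\end{equation}

\begin{lemma}\label{key-lem}
After passing to a subsequence and possibly exchanging $x_j$ and $y_j$, there are a psh. function $v\le0$ on $\Omega$, $v\not\equiv-\infty$, a compact set $K\subset\Omega$, a constant $c>0$, and positive measures $\mu_j$ on $K$ of mass at least $c$, such that
\begin{equation}\label{key-eq}
\limsup_{j\to\infty}\int_Kr_{j,m}^{-2}\,d\mu_j\le256\,E_v(\chi)
\end{equation}
for every $m$ and every $\chi\in\mathcal C^\infty_c(U_m)$ equal to $1$ on $K$.
\end{lemma}

\begin{proof}
We use the following standard facts \cite[Theorems 3.2.12 and 3.2.13]{Ho94}. A sequence of psh. functions $u_j$, locally uniformly bounded from above on a domain, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a psh. function $u$. Along such a subsequence $\limsup\max_Su_j\le\max_Su$ for every compact set $S$ (the Hartogs Lemma).

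Put $M=M_j:=-\log|J_j(p_0)|$. Since $\phi_j\to0$, we have $M_j\to+\infty$. The functions $M^{-1}\log|J|$ are pluriharmonic, equal to $-1$ at $p_0$, and negative on any given compact set when $j$ is large. By Harnack's inequality they form a normal family. Every limit is pluriharmonic and nonpositive on $\Omega$, hence constant. Thus
\begin{equation}\label{jac-eq}
|J|=e^{-(1+o(1))M}.
\end{equation}
Here and below $o(1)$ is uniform on compact subsets of $\Omega$, and constants denoted by $C$ do not depend on $j$.

After passing to a subsequence, each of the sequences $M^{-1}\log|x|$ and $M^{-1}\log|y|$ has a limit, which is a nonpositive psh. function or the constant $-\infty$. There are two cases.

\medskip
\noindent{\bf Case 1.} {\sl One of the two limits is nonconstant.}
\smallskip

We may assume that $v_j:=M^{-1}\log|x|$ tends to a nonconstant function $v$. Then $v$ is not pluriharmonic, so there is a closed ball $K\subset\Omega$ whose interior has positive $\sigma_v$-measure. Let $\mu_j$ be the restriction of $\sigma_{v_j}$ to $K$. Then $\liminf\mu_j(K)>0$. Since $E_{v_j}(\chi)\to E_v(\chi)$, inequality \eqref{key-eq} follows from \eqref{hardy-one}.

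\medskip
\noindent{\bf Case 2.} {\sl Both limits are constant.}
\smallskip

Let $-a$ be the larger one. We may assume that it is the limit of $M^{-1}\log|x|$. By the Hartogs Lemma and the Cauchy estimates, for every $a'<a$ the derivatives of $\phi$ of order at most two are $O(e^{-a'M})$ on compact sets. Comparing with \eqref{jac-eq}, we get $0\le a\le1/2$ and
\begin{equation}\label{der-eq}
\norm{D\phi}+\norm{D^2\phi}\le e^{-(a+o(1))M}.
\end{equation}
We put $b:=1-a\ge1/2$.

\medskip
\noindent{\bf Claim 1.} Of any two linearly independent constant vector fields of type $(1,0)$, one, say $W$, is such that $M^{-1}\log|Wx|\to-a$ in $L^1_{loc}$ along a subsequence.
\smallskip

Let $S\subset\Omega$ be a closed ball centered at $p_0$. We have $\max_S|x|\ge e^{-(a+o(1))M}$ and $x(p_0)=0$. So, along a subsequence, one of the two fields satisfies $\max_S|Wx|\ge e^{-(a+o(1))M}$. Any limit of $M^{-1}\log|Wx|$ is at most $-a$ by \eqref{der-eq}, and it reaches the value $-a$ on $S$ by the Hartogs Lemma. The maximum principle now gives Claim 1.

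\medskip
In this case $v$ will come from the function given in the definition of a Short $\C^2$. After truncating and normalizing that function, we have a nonconstant psh. function $u$ on $\Omega$ with $-1\le u<0$. Choose a ball $B^2_{2r}(q)\Subset\Omega$, a point $q'\in\Omega$ and a number $\alpha$ such that $u\le\alpha<u(q')$ on $B^2_{2r}(q)$. Fix $0<\eps<1/2$ so small that
\begin{equation}\label{eps-eq}
\alpha\,\frac{b-\eps}{b+\eps}<u(q'),
\end{equation}
and introduce the two scales
$$
\rho=\rho_j:=e^{-(b-\eps)M},\qquad\eta=\eta_j:=e^{-(a+\eps/4)M}.
$$
From \eqref{jac-eq}, \eqref{der-eq} and the Cauchy estimates we obtain
\begin{equation}\label{scale-eq}
\frac{|J|+|J_z|}{\rho\,\eta}\le e^{-(3\eps/4+o(1))M},\qquad\frac{\norm{D^2\phi}}{\eta}\le e^{(\eps/4+o(1))M}.
\end{equation}

Let $\kappa$ be a smooth radial function on $\C^2$, positive on $\B^2$ and zero elsewhere, with $\int\kappa^2dV=1$. Put $\kappa_\rho(\zeta):=\rho^{-2}\kappa(\zeta/\rho)$ and $\tilde u_j:=u\circ\phi_j^{-1}$, and define
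$$
v_j:=(\tilde u_j*\kappa_\rho^2)\circ\phi+\norm\phi^2,\qquad \hat v_j:=(\tilde u_j*\kappa_{2\rho}^2)\circ\phi+\norm\phi^2.
$$
On any relatively compact open subset of $\Omega$ and for $j$ large, these functions are well defined, smooth and psh., and they lie between $u$ and $\norm\phi^2$. Passing to a subsequence, we may assume that $v_j$ converges in $L^1_{loc}$ to a psh. function $v$ with $u\le v\le0$.

\medskip
\noindent{\bf Claim 2.} The function $v$ is nonconstant.
\smallskip

On $B^2_{2r}(q)$ we have $\norm{(D\phi)^{-1}}=\norm{D\phi}/|J|\le e^{(b+o(1))M}$. Let $j$ be large and $p\in B^2_r(q)$. Then every segment of length $e^{-(b+\eps)M}$ starting at $\phi(p)$ lifts under $\phi$ to a path of length less than $r$ starting at $p$. The function
$$
N(t):=\max\{\tilde u_j(\zeta):\norm{\zeta-\phi(p)}\le e^t\},\qquad t\le-1,
$$
therefore satisfies $N(-(b+\eps)M)\le\alpha$. Since $N$ is convex and negative,
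$$
v_j(p)-\norm{\phi(p)}^2\le N(-(b-\eps)M)\le\alpha\,\frac{(b-\eps)M-1}{(b+\eps)M-1}.
$$
By \eqref{eps-eq} it follows that $v<u(q')\le v(q')$ on $B^2_r(q)$, which proves Claim 2.

\medskip
So $v$ is not pluriharmonic, and the constant fields $W$ with $\Lev v(W)\equiv0$ form a proper linear subspace. We apply Claim 1 to two independent fields outside this subspace. After passing to a subsequence and making a unitary change of the coordinates $(z,w)$, which does not affect $M$, $r_{j,m}$ or $E_v$, we have
$$
v_{z\bar z}\not\equiv0\qquad\text{and}\qquad M^{-1}\log|x_z|\to-a\ \text{ in }L^1_{loc}.
$$
Let $K\subset\Omega$ be a closed ball whose interior has positive $v_{z\bar z}$-measure.

We next cut out the set where $x_z$ is small. The functions
$$
g_j:=\frac2{\eps M}\log\Big(1+\frac{|x_z|^2}{\eta^2}\Big)
$$
are smooth, psh., nonnegative and locally uniformly bounded, and they tend to $1$ in $L^1_{loc}$. Fix a smooth function $\gamma:\mathbb R\to[0,1]$ which vanishes on $(-\infty,1/2]$ and satisfies $\gamma(1)=1$. Put $\gamma_j:=\gamma\circ g_j$. For $j$ large we have $|x_z|\ge\eta$ on the support of $\gamma_j$. Define
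$$
\mu_j:=\gamma_j^2\,(v_j)_{z\bar z}\,dV\big|_K .
$$
Let $m$ and $\chi$ be as in the statement of the lemma, and put $\chi_j:=\chi\gamma_j$.

\medskip
\noindent{\bf Claim 3.} We have $\liminf\mu_j(K)>0$ and $\limsup E_{v_j}(\chi_j)\le2E_v(\chi)$.
\smallskip

We recall two forms of the Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{De12}. Let $S'$ be a compact neighbourhood of a compact set $S$. If $g$ and $h$ are smooth and psh. near $S'$, then
$$
\int_S|g|\,d\sigma_h+\int_Sdd^cg\wedge dd^ch\le C_{S,S'}\norm g_{L^1(S')}\norm h_{L^\infty(S')}.
$$
Take $h=v_j$ and $g=g_j-1$. As $1-\gamma_j^2\le C|g_j-1|$, we get $\int_K(1-\gamma_j^2)(v_j)_{z\bar z}\,dV\to0$. This gives the first assertion. Now take $g=g_j^2-1$. As $dd^c(g_j^2)\ge2\,dg_j\wedge d^cg_j$, we get $\int_S\Lev v_j(\xi_{g_j})\to0$ for every compact set $S$. Since $\xi_{\chi_j}=\gamma_j\xi_\chi+\chi\,\gamma'(g_j)\,\xi_{g_j}$, it follows that $E_{v_j}(\chi_j)\le2E_{v_j}(\chi)+o(1)$. This proves Claim 3.

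\medskip
It remains to choose the test function in \eqref{hardy-all}. For $\zeta\in B^2_{1/2}(0)$, define a Hermitian norm on vectors $e\in\C^2$ by
$$
|e|_\zeta^2:=\norm e^2+\big(\Lev\tilde u_j(e)*\kappa_\rho^2\big)(\zeta).
$$
Let $|e|^{\wedge}_\zeta$ be the norm defined in the same way with $2\rho$ in place of $\rho$. Then $\Lev v_j(\xi)=|D\phi\,\xi|_\phi^2$, and similarly for $\hat v_j$. We have
\begin{equation}\label{norm-eq}
|e|_\zeta\le C\rho^{-1}\norm e,\qquad\big|\nabla_\zeta|e|_\zeta\big|\le C\rho^{-1}|e|^{\wedge}_\zeta .
\end{equation}
The first inequality follows from $|\tilde u_j|\le1$, by putting the two derivatives on $\kappa_\rho^2$. For the second, differentiate $|e|_\zeta^2$, and use $|\nabla\kappa_\rho|\le C\rho^{-1}\kappa_{2\rho}$ and the Cauchy--Schwarz inequality for the positive measure $\Lev\tilde u_j(e)$.

On the set $\{x_z\ne0\}$ consider the smooth functions
$$
s:=y_z/x_z,\qquad F:=|(1,s)|_\phi,\qquad\hat F:=|(1,s)|^{\wedge}_\phi .
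$$
They satisfy $|x_z|^2F^2=(v_j)_{z\bar z}$ and $|x_z|^2\hat F^2=(\hat v_j)_{z\bar z}$. Since $\norm X\ge|x_z|$, inequality \eqref{hardy-all} with $\psi=\chi_jF$ gives
\begin{equation}\label{split-eq}
\int_Kr_{j,m}^{-2}\,d\mu_j\le128\int F^2|X\chi_j|^2\,dV+128\int\chi_j^2|XF|^2\,dV .
\end{equation}

To estimate the first integral on the right, we use the identity
$$
(X\chi_j)\,(1,s)=D\phi\,\xi_{\chi_j}+\big(0,\ (\chi_j)_z\,J/x_z\big).
$$
By \eqref{norm-eq}, on the support of $\chi_j$ it implies
$$
F|X\chi_j|\le\big(\Lev v_j(\xi_{\chi_j})\big)^{1/2}+C\,|\nabla\chi_j|\,\frac{|J|}{\rho\,\eta}.
$$
Here $|\nabla\chi_j|\le C(1+\norm{D^2\phi}/\eta)$, so the last term tends to $0$ uniformly, by \eqref{scale-eq}. In view of Claim 3, the upper limit of the first integral is at most $2E_v(\chi)$.

For the second integral, we differentiate $y_z=sx_z$ with respect to $w$ and $y_w=sx_w+J/x_z$ with respect to $z$. Subtracting, we find
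$$
Xs=(J/x_z)_z .
$$
We also have $X\phi=(0,J)$. Hence, by \eqref{norm-eq}, on the support of $\chi_j$
$$
|XF|\le\frac C\rho\big(|J|\,\hat F+|Xs|\big)\le C\,\frac{|J|}{\rho\,\eta}\,\big((\hat v_j)_{z\bar z}\big)^{1/2}+C\,\frac{|J_z|}{\rho\,\eta}+C\,\frac{|J|}{\rho\,\eta}\cdot\frac{|x_{zz}|}{\eta}.
$$
The psh. functions $\hat v_j$ are uniformly bounded, so the integrals of $(\hat v_j)_{z\bar z}$ over the support of $\chi$ are bounded. By \eqref{scale-eq}, the second integral in \eqref{split-eq} tends to $0$. This proves \eqref{key-eq} in Case 2.
\end{proof}

We can now produce the entire curve. Let $v$, $K$, $c$ and $\mu_j$ be given by Lemma~\ref{key-lem}. By Lemma~\ref{parab-lem}, for every $k\ge1$ there is an integer $m_k$ such that
$$
\limsup_{j\to\infty}\int_Kk^2\,r_{j,m_k}^{-2}\,d\mu_j<2^{-k}c .
$$
Given $\nu\ge1$, we can then choose $j$ so that the $\mu_j$-integral of $\sum_{k\le\nu}k^2r_{j,m_k}^{-2}$ is less than $c\le\mu_j(K)$. This sum is less than $1$ at some point $p\in K$, and so $r_{j,m_k}(p)>k$ for $k=1,\dots,\nu$. The map $f_\nu:=f_{j,p}$ thus satisfies
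$$
\norm{f_\nu'(0)}=1\qquad\text{and}\qquad f_\nu(\Delta_k)\subset U_{m_k}\Subset\Omega\quad\text{for }k=1,\dots,\nu .
$$
By the Montel Theorem, a subsequence of $\{f_\nu\}$ converges to a holomorphic map $f:\C\to\Omega$ with $\norm{f'(0)}=1$. Theorem~\ref{two-thm} is proved. \qed

\medskip
\noindent{\bf Remark 1.} In Case 1 the current $dd^cv$ is a limit of normalized integration currents on embedded discs. That limits of curves with little topology carry analytic structure is a principle due to E.~Bedford, M.~Lyubich and J.~Smillie \cite{BLS93}, with a local version by H.~de Th\'elin \cite{dT04}. Hardy's inequality plays this role above, and Lemma~\ref{parab-lem} makes the resulting discs grow to an entire curve.

\medskip
\noindent{\bf Remark 2.} The bounded psh. function is used in an essential way in Case 2. We leave open whether a basin in $\C^2$ on which all bounded psh. functions are constant must contain an entire curve.

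\section{Construction of Wermer type hypersurfaces and of coordinate functions}\label{constr-sect}

By a {\sl disc} in $\C^m$ we mean a holomorphic map $\Delta\to\C^m$. Families of discs carry the topology of uniform convergence on compact subsets of $\Delta$. We will repeatedly use the following observation, which is proved by extracting a convergent subsequence.

\medskip
{\bf Property $(\mathcal S)$:} {\sl Let $\K$ be a compact family of discs in $\C^m$ and let $q,q'$ be entire functions. If $q\circ f$ is nonconstant (resp. not identically zero) for every $f\in\K$, then the same is true for $q+aq'$ when $|a|$ is small enough.}

\subsection{Construction of Wermer type hypersurfaces}
The device of excluding discs by iterated square roots is due to J.~Wermer \cite{We82}. It was adapted to currents in \cite{Du10}, to unbounded sets in \cite{HST12}, and to the exclusion of large discs from unbounded domains in \cite{GS21}. We need a finite form of it.

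\begin{lemma}\label{wermer-lem}
Let $\mathcal C$ be a compact family of nonconstant discs in $\C^m$, let $P$ be a polynomial on $\C^m$, and let $N:=2^m$. Then $P^N$ can be approximated, uniformly on compact sets, by polynomials $W$ such that $W(0)=P(0)^N$ and $W\circ g\not\equiv0$ for every $g\in\mathcal C$.
\end{lemma}

\begin{proof}
For each $g=(g_1,\dots,g_m)\in\mathcal C$ there are an index $k$ and a value $c$ such that $g_k-c$ has a simple zero. By Rouch\'e's Theorem, the same $k$ and $c$ work for all discs in a closed neighbourhood of $g$. By compactness we can write $\mathcal C=\mathcal C_1\cup\dots\cup\mathcal C_m$, with $\mathcal C_k$ compact and possibly empty, and find finite sets $A_k\subset\C$ containing $0$, with the following property. If
$$
p_k(\lambda):=\prod_{c\in A_k}(\lambda-c),
$$
then $p_k\circ g_k$ has a simple zero for every $g\in\mathcal C_k$.

Define polynomials in $\xi\in\C^m$ by
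$$
W_0:=P,\qquad W_k(\xi):=W_{k-1}(\xi)^2-\eps_k\,p_k(\xi_k),\quad k=1,\dots,m,
$$
where $\eps_k>0$. A square has no simple zero, so $W_k\circ g\not\equiv0$ for $g\in\mathcal C_k$. If $\eps_k$ is small enough, then by induction and Property $(\mathcal S)$ the same holds for $g\in\mathcal C_1\cup\dots\cup\mathcal C_{k-1}$. Since $p_k(0)=0$ and the $\eps_k$ can be taken arbitrarily small, the polynomials $W:=W_m$ are as required.
\end{proof}

\begin{lemma}\label{meet-lem}
Let $\mathcal C$ be a compact family of nonconstant discs in $\C^m$. There is a polynomial $Q$ such that, for every $g\in\mathcal C$, the function $Q\circ g$ has a zero in $\Delta$ and does not vanish identically.
\end{lemma}

\begin{proof}
Given $g^0\in\mathcal C$, choose an affine function $P$ such that $P\circ g^0$ is nonconstant and vanishes at $0$. By Lemma~\ref{wermer-lem} and the Hurwitz Theorem, there is a polynomial $W$ such that $W\circ g\not\equiv0$ for all $g\in\mathcal C$ and $W\circ g^0$ has a zero. By the Hurwitz Theorem again, $W\circ g$ has a zero for all $g$ in a neighbourhood of $g^0$. We cover $\mathcal C$ by finitely many such neighbourhoods and let $Q$ be the product of the corresponding polynomials $W$.
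\end{proof}

\subsection{Construction of the coordinate functions}
From now on $n\ge3$. An entire function $h$ on $\C^n$ will be called a {\sl coordinate function} if it is the first component of an automorphism of $\C^n$ fixing the origin. A compact family $\K$ of discs in $\C^n$ will be called {\sl elementary} if there are disjoint closed balls $A,A'\subset\C^n$ such that $f(0)\in A$ and $f(1/2)\in A'$ for every $f\in\K$.

The next lemma is a simple case of Anders\'en--Lempert theory with parameters (compare \cite{Ku05}). It rests on two known facts, for which we refer to \cite{AL92,FR93} and to \cite[Sections 4.8 and 4.9]{Fc17}.
\begin{itemize}
\item Every polynomial vector field on $\C^m$, $m\ge2$, is a finite sum of polynomial vector fields which are complete in complex time.
\item Let $V$ be a finite sum of complete holomorphic vector fields, and assume that the flow of $V$ exists up to time $c>0$ on a compact set. On that set, its time-$c$ map is a uniform limit of finite compositions of flow maps of the summands.
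\end{itemize}

\begin{lemma}\label{al-lem}
Let $\Phi$ be an automorphism of $\C^n$ with first component $h$, and let $A,A'$ be disjoint closed balls. There are $c>0$ and automorphisms $\Phi_\nu$ of $\C^n$, all with first component $h$, which converge uniformly to $\Phi$ on a neighbourhood of $A$ and to $\Phi+(0,\dots,0,c)$ on a neighbourhood of $A'$.
\end{lemma}

\begin{proof}
Choose closed balls $A\subset A_1\subset A_2$ and $A'\subset A_1'\subset A_2'$, each contained in the interior of the next, with $A_2\cap A_2'=\emptyset$. Some linear function maps $A_2$ and $A_2'$ onto disjoint closed discs. By Runge's Theorem there are entire functions $\theta_\nu$, which we may take to be polynomials, converging uniformly to $0$ on $\Phi(A_2)$ and to $1$ on $\Phi(A_2')$.

Let $c>0$ be less than the distance from $\Phi(A_1')$ to the complement of $\Phi(A_2')$. For $\nu$ large, the flow of $V_\nu:=\theta_\nu\,\partial/\partial z_n$ exists on $\Phi(A_1\cup A_1')$ up to time $c$. Its time-$c$ map tends uniformly to the identity on $\Phi(A_1)$, and to the translation by $(0,\dots,0,c)$ on $\Phi(A_1')$.

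We expand $V_\nu$ in powers of $z_1$ and apply the first fact above in the $n-1\ge2$ remaining variables. This expresses $V_\nu$ as a finite sum of fields $z_1^kV$, with $V$ a complete field on $\C^{n-1}_{z_2,\dots,z_n}$. Each of them is complete on $\C^n$ and its flow preserves $z_1$. By the second fact, there is an automorphism $\Psi_\nu$ which preserves $z_1$ and is within $1/\nu$ of the time-$c$ map of $V_\nu$ on $\Phi(A_1\cup A_1')$. We take $\Phi_\nu:=\Psi_\nu\circ\Phi$.
\end{proof}

The two limits in Lemma~\ref{al-lem} are not analytic continuations of each other. Combined with Koebe's theorem, this prevents the coordinate lines of $\Phi_\nu$ from containing a disc of an elementary family.

\begin{lemma}\label{cut-lem}
Let $h$ be a coordinate function and let $\K$ be an elementary family. There is an automorphism $(\pi,t):\C^n\to\C^{n-1}\times\C$, fixing the origin and with first component $h$, such that $\pi\circ f$ is nonconstant for every $f\in\K$.
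\end{lemma}

\begin{proof}
Let $A,A'$ be the balls associated with $\K$. Let $\Phi$ be an automorphism with first component $h$, and denote its last component by $t_\infty$. Let $c$ and $\Phi_\nu=(\pi_\nu,t_\nu)$ be given by Lemma~\ref{al-lem}. Since $h(0)=0$, the map $\Phi_\nu-\Phi_\nu(0)$ still has first component $h$. We show that it has the required property for large $\nu$.

Suppose not. Then, along a subsequence, there are discs $f_\nu\in\K$ with $\pi_\nu\circ f_\nu$ constant, and $f_\nu\to f\in\K$. Put $\tau_\nu:=t_\nu\circ f_\nu$ and $\tau:=t_\infty\circ f$. By Lemma~\ref{al-lem},
\begin{equation}\label{limits-eq}
\tau_\nu\to\tau\ \text{ uniformly near }0,\qquad\tau_\nu\to\tau+c\ \text{ uniformly near }1/2 .
\end{equation}

The disc $f$ is nonconstant, so $D:=\{\lambda\in\Delta:f'(\lambda)\ne0\}$ is connected and dense in $\Delta$. Every point of $D$ is the center of a round disc $D'\subset D$ on which $f_\nu$ is injective for all large $\nu$. As $\Phi_\nu$ is injective and $\pi_\nu\circ f_\nu$ is constant, $\tau_\nu$ is then univalent on $D'$. If the $\tau_\nu$ are uniformly bounded on a nonempty open subset of $D'$, then their values and derivatives at some point of $D'$ are bounded. The Koebe Distortion Theorem then shows that they are locally uniformly bounded on all of $D'$.

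Consequently, the set of points of $D$ near which the $\tau_\nu$ are uniformly bounded is both open and closed in $D$. It is nonempty by \eqref{limits-eq}, so it equals $D$. By the Vitali Theorem and the first part of \eqref{limits-eq}, we get $\tau_\nu\to\tau$ on $D$. This contradicts the second part of \eqref{limits-eq}.
\end{proof}

Lemma~\ref{cut-lem} treats one elementary family, and it gives no control of $\pi$ away from the two balls, except for the component $h$. To treat further families, we replace $h$ by a coordinate function which is itself nonconstant on all the discs considered so far, and whose modulus is close to a power of $|h|$. For a holomorphic function $g$ on $\Delta$ we write $\norm g_*:=\max_{|\lambda|\le1/2}|g(\lambda)|$.

\begin{lemma}\label{step-lem}
Let $h$ be a coordinate function, and let $\K$ be a compact, possibly empty, family of discs such that $h\circ f$ is nonconstant for every $f\in\K$. Let $\K'$ be an elementary family and let $R,\eps,\eta>0$. Then there are a coordinate function $\tilde h$ and an integer $d\ge2$ such that
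\begin{enumerate}
\item[(a)] $\tilde h\circ f$ is nonconstant for every $f\in\K\cup\K'$;
\item[(b)] $|\tilde h|\le\frac14\max(|h|,\eta)^d$ on $B^n_R(0)$;
\item[(c)] $\norm{\tilde h\circ f}_*\ge e^{-\eps d}\,\norm{h\circ f}_*^d$ for every $f\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\pi,t)$ be given by Lemma~\ref{cut-lem} for $h$ and $\K'$. The first component of $\pi$ is $h$, so
$$
\mathcal C:=\{\pi\circ f:f\in\K\cup\K'\}
$$
is a compact family of nonconstant discs in $\C^{n-1}$. Let $Q$ be given by Lemma~\ref{meet-lem} for this family.

The numbers $\norm{h\circ f}_*$, $f\in\K$, are bounded away from zero. Applying Lemma~\ref{wermer-lem} with $P(\xi)=\xi_1$ and $N=2^{n-1}$, we therefore obtain a polynomial $W$ with $W(0)=0$, which vanishes identically on no disc of $\mathcal C$, and such that
\begin{align*}
|W\circ\pi|&\le e^{N\eps/4}\max(|h|,\eta)^N&&\text{on }B^n_R(0),\\
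\norm{W\circ\pi\circ f}_*&>e^{-N\eps/4}\norm{h\circ f}_*^N&&\text{for }f\in\K .
\end{align*}
For $f\in\K$ the zeros of $Q\circ\pi\circ f$ are isolated. So there are a point $\lambda$ with $|\lambda|\le1/2$ and a constant $c>0$ such that
\begin{equation}\label{point-eq}
|W(\pi(f(\lambda)))|>e^{-N\eps/4}\norm{h\circ f}_*^N\qquad\text{and}\qquad|Q(\pi(f(\lambda)))|>c .
\end{equation}
These inequalities persist, with the same $\lambda$ and $c$, for all discs near $f$. By compactness, we may take $c$ independent of $f\in\K$.

For a positive integer $l$, put
$$
q:=\big(e^{-N\eps/2}\,W\big)^lQ,\qquad d:=Nl .
$$
On $B^n_R(0)$ we have $|q\circ\pi|\le e^{-\eps d/4}\,|Q\circ\pi|\max(|h|,\eta)^d$. For $f\in\K$, \eqref{point-eq} gives $\norm{q\circ\pi\circ f}_*\ge c\,e^{-3\eps d/4}\norm{h\circ f}_*^d$. We fix $l$ so large that
$$
|q\circ\pi|\le\tfrac18\max(|h|,\eta)^d\ \text{ on }B^n_R(0),\qquad\norm{q\circ\pi\circ f}_*\ge2e^{-\eps d}\norm{h\circ f}_*^d\ \text{ for }f\in\K .
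$$
For every $f\in\K\cup\K'$, the function $q\circ\pi\circ f$ has a zero and does not vanish identically, so it is nonconstant.

Finally, let
$$
\tilde h:=q\circ\pi+a\,t,\qquad a>0 .
$$
Since $q(0)=0$, the map $(\tilde h,\pi)$ is an automorphism of $\C^n$ fixing the origin, and so $\tilde h$ is a coordinate function. If $a$ is small enough, then (a) holds by Property $(\mathcal S)$, while (b) and (c) follow from the last two estimates.
\end{proof}

\section{Proofs of Theorem~\ref{main-thm} and Corollary~\ref{main-cor}}\label{main-sect}

\subsection{Proof of Theorem~\ref{main-thm}}
As in \cite{Fo04}, the function $G$ will be a decreasing limit of truncated and normalized logarithms.

Consider the families
$$
\{f:\Delta\to\C^n\text{ holomorphic}:\ \sup\nolimits_\Delta\norm f\le k,\ f(0)\in A,\ f(1/2)\in A'\},
$$
where $k\in\mathbb N$ and $A,A'$ are disjoint closed balls with rational centers and radii. They are compact by the Montel Theorem, hence elementary. We enumerate the nonempty ones as $\K_1',\K_2',\dots$, and we put $\K_0:=\emptyset$ and $\K_j:=\K_1'\cup\dots\cup\K_j'$.

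We construct inductively automorphisms $\Phi_j$ fixing the origin, with first components $h_j$, together with integers $d_j\ge1$ and numbers $0<\eta_j<1$, such that
\begin{equation}\label{ind-eq}
h_j\circ f\ \text{ is nonconstant and }\ \norm{h_j\circ f}_*>\eta_j\qquad\text{for all }f\in\K_j .
\end{equation}
We start with $\Phi_0={\rm Id}$, $d_0=1$ and $\eta_0=1/2$. Suppose that the construction has been carried out up to the index $j$, and set
$$
\Omega_j:=\Phi_j^{-1}(\B^n),\qquad G_j:=\frac1{d_j}\log\max(|h_j|,\eta_j),\qquad m_j(f):=\max_{|\lambda|\le1/2}G_j(f(\lambda)).
$$
For $f\in\K_j$ we have $m_j(f)=d_j^{-1}\log\norm{h_j\circ f}_*$. If $j\ge1$, then \eqref{ind-eq}, the maximum principle and the compactness of $\K_j$ give
$$
\delta_j:=\min_{f\in\K_j}\big(m_j(f)-G_j(f(0))\big)>0 .
$$
Choose $R_j>j$, larger than the radii chosen before, such that $B^n_{R_j}(0)$ contains $\Omega_j$ and the images of all the discs of $\K_j$. Put
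$$
\eps_j:=2^{-j-1}\min(1,\delta_1,\dots,\delta_j).
$$

Lemma~\ref{step-lem}, applied to $h_j$, $\K_j$, $\K_{j+1}'$, $R_j$, $\eps_j$ and $\eta_j$, provides a coordinate function $h_{j+1}$ and an integer $d$. We set $d_{j+1}:=d\,d_j$, and we choose $0<\eta_{j+1}\le\eta_j^d$ so small that \eqref{ind-eq} holds for $j+1$. We complete $h_{j+1}$ to an automorphism $\Phi_{j+1}=(h_{j+1},\Phi_{j+1}')$ fixing the origin. After multiplying $\Phi_{j+1}'$ by a small constant, we may assume that $\norm{\Phi_{j+1}'}\le1/4$ on $B^n_{R_j}(0)$. This completes the induction.

Properties (b) and (c) of Lemma~\ref{step-lem} yield, for all $j\ge0$,
\begin{align}
G_{j+1}&\le G_j&&\text{on }B^n_{R_j}(0),\label{decr-eq}\\
m_{j+1}(f)&\ge m_j(f)-\eps_j&&\text{for }f\in\K_j,\label{max-eq}\\
\norm{\Phi_{j+1}}&<1/2&&\text{on }B^n_{R_j}(0)\cap\{G_j<0\}.\label{contr-eq}
\end{align}
By \eqref{decr-eq}, the psh. functions $G_j$ eventually decrease on each ball. Their limit $G$ is therefore psh. on $\C^n$ or identically $-\infty$.

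\medskip
\noindent{\bf Claim 1.} For every nonconstant disc $g$, the function $G\circ g$ is nonconstant. In particular $G\not\equiv-\infty$.
\smallskip

Choose $\lambda_0\in\Delta$ with $g(\lambda_0/2)\ne g(0)$. The disc $f(\lambda):=g(\lambda_0\lambda)$ is bounded, so it belongs to $\K_i$ for some $i\ge1$. The continuous functions $G_j\circ f$, $j\ge i$, decrease to $G\circ f$. Hence their maxima over the compact set $\{|\lambda|\le1/2\}$ converge to the maximum of $G\circ f$ over that set. Using \eqref{max-eq} and $\sum_{j\ge i}\eps_j\le\delta_i/2$, we find
$$
\max_{|\lambda|\le1/2}G(f(\lambda))\ge m_i(f)-\frac{\delta_i}2>G_i(f(0))\ge G(f(0)).
$$
This proves Claim 1, which is assertion (1) of the theorem.

\medskip
\noindent{\bf Claim 2.} The automorphisms $F_j:=\Phi_j\circ\Phi_{j-1}^{-1}$, $j\ge1$, satisfy \eqref{upper-eq} with $b=1/2$, and their basin is $\bigcup_j\Omega_j=\{G<0\}$.
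\smallskip

On $\Omega_j$ we have $G_j<0$, and $\Omega_j\subset B^n_{R_j}(0)$. So \eqref{contr-eq} shows that $F_{j+1}$ maps $\B^n$ into $B^n_{1/2}(0)$. As $F_{j+1}(0)=0$, the Schwarz Lemma gives \eqref{upper-eq} with $b=1/2$. Since $F_j\circ\dots\circ F_1=\Phi_j$, the domains $\Omega_j$ increase and their union is the basin.

By \eqref{decr-eq}, we have $G\le G_j<0$ on $\Omega_j$. Conversely, suppose that $G(z)<0$. For $j$ large we have $z\in B^n_{R_j}(0)$ and $G_j(z)<0$, and then $z\in\Omega_{j+1}$ by \eqref{contr-eq}. This proves Claim 2, which is assertion (2).

\medskip
By Claim 2, the domain $\Omega_G$ is an increasing union of balls. On $\Omega_i$ we have $\norm{\Phi_j}\le2^{i-j}$ for $j\ge i$. Hence $\Phi_j(z)\to0$ and $D\Phi_j(z)\to0$ for every $z\in\Omega_G$, and
$$
k_{\Omega_G}(z;v)\le k_{\Omega_j}(z;v)=k_{\B^n}\big(\Phi_j(z);D\Phi_j(z)v\big)\longrightarrow0 .
$$
The function $G$ is negative on $\Omega_G$, and it is nonconstant there by Claim 1. So $\Omega_G$ is a Short $\C^n$. If $f:\C\to\Omega_G$ is holomorphic, then $G\circ f$ is constant, possibly $-\infty$, by the Liouville Theorem. By Claim 1, $f$ is constant. \qed

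\medskip
\noindent{\bf Remark 3.} The assumption $n\ge3$ enters only through Lemma~\ref{al-lem}, where the fibers of $h$ must have dimension at least two. For $n=2$ one would have $\pi=h$ in Lemma~\ref{cut-lem}, and a disc lying in a fiber of $h$ could not be removed. Theorem~\ref{two-thm} shows that no other construction can succeed in that dimension.

\subsection{Proof of Corollary~\ref{main-cor}}
Let $f:Y\to\Omega_G$ be holomorphic. The function $G\circ f$ is either identically $-\infty$ or a negative psh. function on $Y$, so it is constant. By assertion (1) of Theorem~\ref{main-thm}, the map $f\circ g$ is then constant for every holomorphic map $g:\Delta\to Y$. Hence $df\equiv0$, and $f$ is constant because $Y$ is connected. \qed

\begin{thebibliography}{99}

\bibitem{AAF13} A.~Abbondandolo, L.~Arosio, J.~E.~Forn\ae ss, P.~Majer, H.~Peters, J.~Raissy, L.~Vivas, {\it A survey on non-autonomous basins in several complex variables}, arXiv:1311.3835.

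\bibitem{An86} A.~Ancona, {\it On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$}, J. London Math. Soc. (2) {\bf 34} (1986), 274--290.

\bibitem{AL92} E.~Anders\'en, L.~Lempert, {\it On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. {\bf 110} (1992), 371--388.

\bibitem{Az83} K.~Azukawa, {\it Hyperbolicity of circular domains}, T\^ohoku Math. J. {\bf 35} (1983), 403--413.

\bibitem{BLS93} E.~Bedford, M.~Lyubich, J.~Smillie, {\it Polynomial diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. {\bf 112} (1993), 77--125.

\bibitem{BPV17} S.~Bera, R.~Pal, K.~Verma, {\it Examples of non-autonomous basins of attraction}, arXiv:1706.05567.

\bibitem{BV24} S.~Bera, K.~Verma, {\it Uniform non-autonomous basins of attraction}, Invent. Math. {\bf 238} (2024), 995--1040.

\bibitem{BT26} L.~Boc Thaler, {\it Complex structures of non-autonomous basins}, arXiv:2610.00627.

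\bibitem{Br78} R.~Brody, {\it Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. {\bf 235} (1978), 213--219.

\bibitem{De12} J.-P.~Demailly, {\it Complex analytic and differential geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem{dT04} H.~de Th\'elin, {\it Sur la laminarit\'e de certains courants}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 37} (2004), 304--311.

\bibitem{Du10} R.~Dujardin, {\it Wermer examples and currents}, Geom. Funct. Anal. {\bf 20} (2010), 398--415.

\bibitem{Fo04} J.~E.~Forn\ae ss, {\it Short $\C^k$}, in: Complex Analysis in Several Variables, Adv. Stud. Pure Math. {\bf 42}, Math. Soc. Japan, Tokyo, 2004, 95--108.

\bibitem{FP21} J.~E.~Forn\ae ss, R.~Pal, {\it Notes on the Short $\C^k$'s}, arXiv:2104.12413.

\bibitem{FS81} J.~E.~Forn\ae ss, N.~Sibony, {\it Increasing sequences of complex manifolds}, Math. Ann. {\bf 255} (1981), 351--360.

\bibitem{Fc17} F.~Forstneri\v c, {\it Stein manifolds and holomorphic mappings}, 2nd ed., Ergeb. Math. Grenzgeb. (3) {\bf 56}, Springer, Cham, 2017.

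\bibitem{FR93} F.~Forstneri\v c, J.-P.~Rosay, {\it Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. {\bf 112} (1993), 323--349.

\bibitem{GS21} H.~Gaussier, N.~Shcherbina, {\it Unbounded Kobayashi hyperbolic domains in $\C^n$}, Math. Z. {\bf 298} (2021), 289--305.

\bibitem{HST12} T.~Harz, N.~Shcherbina, G.~Tomassini, {\it Wermer type sets and extension of CR functions}, Indiana Univ. Math. J. {\bf 61} (2012), 431--459.

\bibitem{Ho94} L.~H\"ormander, {\it Notions of convexity}, Progr. Math. {\bf 127}, Birkh\"auser, Boston, 1994.

\bibitem{HO94} J.~H.~Hubbard, R.~W.~Oberste-Vorth, {\it H\'enon mappings in the complex domain I: the global topology of dynamical space}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 79} (1994), 5--46.

\bibitem{Ku05} F.~Kutzschebauch, {\it Anders\'en--Lempert-theory with parameters: a representation theoretic point of view}, J. Algebra Appl. {\bf 4} (2005), 325--340.

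\bibitem{We82} J.~Wermer, {\it Polynomially convex hulls and analyticity}, Ark. Mat. {\bf 20} (1982), 129--135.

\end{thebibliography}

\end{document}
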